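\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\title{Cascade Reduction and 2d (0,2) Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce cascade reduction, which builds $2d$ $(0,2)$ gauge theories for toric Calabi-Yau 4-folds by stacking brane tilings along a circle. In contrast with orbifold reduction and $3d$ printing, the tiling changes from layer to layer and returns to itself only after a duality cascade. The cascade lifts the corners of the toric diagram to different heights. The resulting diagrams are spindles: bipyramids whose equator need not be planar. We prove that the construction is consistent and that it produces every toric phase of every spindle. We give the $J$- and $E$-terms of the wall between two Seiberg dual layers. We show that a toric phase exists whenever the equator satisfies an explicit, scale-invariant flatness bound, and that no bound is needed over the smooth del Pezzo polygons. A spindle without toric phases shows that some hypothesis is needed in general.
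\end{abstract}

\section{Introduction}

D1-branes at a toric Calabi-Yau (CY) 4-fold singularity carry a $2d$ $(0,2)$ quiver gauge theory, whose toric phases are described by periodic quivers on $T^3$, or dually by brane brick models \cite{FGLSY,BBM}. Finding such a phase for a given geometry is much harder than for CY 3-folds, and is not always possible \cite{SVdB1,ES}.

Several algorithms obtain $2d$ theories from $4d$ ones. Franco, Lee and Seong introduced orbifold reduction \cite{FLS}, which stacks copies of one brane tiling and stretches one point of its toric diagram into a vertical segment. Franco and Hasan generalized it to $3d$ printing \cite{FH1}, which lifts several points but can produce reducible theories, and to the Calabi-Yau product \cite{FH2}. Recent developments include abelian orbifolds of general models \cite{KS} and quiver-invariant triality \cite{GKS}. The three algorithms use a single tiling and keep its polygon as a planar section of the new toric diagram. It was asked in \cite{FH1} whether Seiberg dual quivers can be combined in one stack.

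On the algebraic side, toric phases correspond to toric non-commutative crepant resolutions (NCCRs). Tomonaga classified these when the class group has rank one, which for 4-folds means five vertices \cite{Tom}. Hanihara and Nakajima obtain NCCRs by pulling a tilting bundle back to a CY vector bundle, and find suitable bundles in families of examples \cite{HN}.

In this paper we introduce {\it cascade reduction}, in which the tiling varies along the stack. It applies to {\it spindles}, the toric diagrams with two vertices such that each facet contains exactly one of them. Spindles have arbitrarily many vertices, and they include the orbifold reductions at an interior point with both signs present. Our results are the following.
\begin{itemize}
\item The toric phases of a spindle are exactly the stacks of tilings in which neighboring layers satisfy one local condition (Theorem \ref{class}).
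\item Seiberg dual layers can always be joined by a wall with closed-form $J$- and $E$-terms (Theorem \ref{fields}). This answers the question of \cite{FH1} for matchings at an interior point.
\item A spindle has a toric phase if its equator is sufficiently flat compared with its axis (Theorem \ref{exist}). Over a polygon with $r$ corners, this adds $r-3$ height parameters to the two of orbifold reduction. The bound is an open condition on the shape of the diagram, and is independent of its size.
\item All spindles over the five smooth del Pezzo polygons have toric phases (Theorem \ref{dP}), but there is a spindle that has none (\S\ref{nogo}).
\end{itemize}

Section \ref{setup} fixes the setting and \S\ref{cascade} presents the construction. The walls are described in \S\ref{walls}, and existence is proved in \S\ref{existence}. Examples follow in \S\ref{examples} and conclusions in \S\ref{concl}. An appendix computes the chiral algebra of a stack.

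\section{2d (0,2) Theories, Spindles and Brane Tilings}\label{setup}

\subsection{Toric Phases}

Let $R$ be the coordinate ring of the CY 4-fold with toric diagram $P$. Let $G$ be its class group and $R_g$ the rank one reflexive module of class $g$. We call a finite set $\cC\subset G$ a {\it toric phase} if
\begin{equation}
\Pi=\End_R\Big(\bigoplus_{g\in\cC}R_g\Big)
\end{equation}
is an NCCR of $R$, that is, if $\Pi$ is Cohen-Macaulay over $R$ and has finite global dimension \cite{VdB}. This is our definition of consistency. For 3-folds it gives precisely the consistent brane tilings \cite{Boc}.

The gauge theory follows from the B-brane dictionary \cite{CGS,ES}. There is a $U(N)$ node for each $g\in\cC$. Chiral fields are the generators of $\Pi$, and the $J$- and $E$-terms of the Fermi fields are its relations. The center of $\Pi$ is $R$, so the mesonic moduli space is the given 4-fold. The torus grading makes the quiver periodic.

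\subsection{Spindles}

Let $P$ be a three-dimensional lattice spindle. (We borrow the name from \cite{San}.) Choose lattice coordinates in which its two {\it apexes} are $(0,0,k_+)$ and $(0,0,-k_-)$, and put $k=k_++k_->0$. No facet is vertical, because a vertical facet through one apex would contain the other. So the upper and lower boundaries of $P$ are cones over a common closed {\it equator}. The remaining vertices are therefore
\begin{equation}
(v_a,h_a)\in\Z^2\times\Z\,,\qquad a\in\Z/r\,,
\end{equation}
where the $v_a$ are the corners, in cyclic order, of a convex polygon $\Delta$ with the origin in its interior.

Let $S$ be the toric surface stack whose rays are marked by the $v_a$. It has coordinates $x_a$ and divisors $D_a$, and two coordinates vanish simultaneously only if they are adjacent. We have $\Pic S=\Z^r/\sM$, where $\sM$ consists of the vectors $(\langle m,v_a\rangle)_a$ with $m\in\Z^2$. Define
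\begin{equation}
\kappa=\sum_aD_a=-K_S\,,\qquad H=\sum_a(h_a+k_-)D_a\,.
\end{equation}
The class $\kappa$ is ample. Convexity of $P$ says that $H$ and $k\kappa-H$ are nef. Conversely, if these two classes are ample, the data $(\Delta,h,k_\pm)$ define a spindle.

The cohomology of a line bundle on $S$ is a sum over its representatives $d\in\Z^r$ \cite{BH,IU}. A representative contributes to $H^1$ exactly when its negative entries form at least two arcs of $\Z/r$. It contributes to $H^2$ exactly when all its entries are negative.

\subsection{Layers}

For finite sets $\cL,\cL'\subset\Pic S$, write $\cL\preceq\cL'$ if $\Ext^{i}(L,L')=0$ for all $L\in\cL$, $L'\in\cL'$ and $i>0$. The set $\cL$ is {\it tilting} if $\cL\preceq\cL$ and $\cL$ generates $D^b(S)$. The relation is transitive whenever the middle term is tilting \cite{AI}. Indeed, $\cL'\preceq F$ then means that $F$ is built from non-negative shifts of $\cL'$ by extensions and summands. This also holds if $F$ is any coherent sheaf.

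A {\it layer} is a tilting set with $\cL\preceq\cL+\kappa$. A layer is a brane tiling with a perfect matching, in the following sense. The algebra
\begin{equation}\label{jac}
\bigoplus_{b\ge0}\Hom(\cL,\cL+b\kappa)
\end{equation}
comes from a tilting bundle on the total space of $K_S$, and is a toric NCCR of the CY 3-fold with diagram $\Delta$. By \cite{Boc} it is the Jacobi algebra of a consistent tiling with quiver $Q$ and superpotential $W$. The terms of $W$ have degree $b=1$, so the arrows of degree one form a perfect matching $p$, located at the origin of $\Delta$. Conversely, every consistent tiling with a matching at the origin arises in this way \cite{IU}.

We write $\cA$ and $\Theta$ for the parts of \eqref{jac} of degrees zero and one, and compose paths from left to right. The quiver of $\cA$ is acyclic, so every cycle of $Q$ meets $p$. Consequently no term of $W$ visits a node twice, and $Q$ has no loops.

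\section{Cascade Reduction}\label{cascade}

\subsection{Cascades}

A {\it cascade} for $P$ is a sequence of tilting sets $\cL_n\subset\Pic S$, $n\in\Z$, such that
\begin{equation}\label{chain}
\cL_n\preceq\cL_{n+1}\preceq\cL_n+\kappa\,,\qquad \cL_{n+k}=\cL_n+H\,.
\end{equation}
By transitivity every $\cL_n$ is a layer. We call a pair of consecutive layers a {\it slab}.

Orbifold reduction is the special case with two kinds of slab: $\cL_{n+1}=\cL_n$ for a plus sign, and $\cL_{n+1}=\cL_n+\kappa$ for a minus sign. It gives $H=k_-\kappa$, that is $h=0$. In general the tiling changes with $n$, and the monodromy $H$ records the heights of the corners.

Let $u$ and $w$ be the homogeneous coordinates of the two apexes, and denote their classes by the same letters. The group $G$ is generated by $\Pic S$, $u$ and $w$, with the relations
\begin{equation}\label{classgroup}
\kappa+u+w=0\,,\qquad H+ku=0\,.
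\end{equation}
Hence finite sets $\cC\subset G$ correspond bijectively to sequences of finite sets with $\cL_{n+k}=\cL_n+H$, through
\begin{equation}\label{slices}
\cL_n=\{L\in\Pic S:\ L+nu\in\cC\}\,.
\end{equation}

\subsection{All Toric Phases of a Spindle}

\begin{theorem}\label{class}
Let $P$ be a spindle. A finite set $\cC\subset G$ is a toric phase if and only if the sequence \eqref{slices} is a cascade.
\end{theorem}

\begin{proof}
Triangulate $P$ by the $r$ tetrahedra around its axis. The toric stack $\cX$ of this regular triangulation has trivial canonical bundle and Picard group $G$. Its unstable locus involves only the $x_a$, so it is a $\mathbb{C}^2/\Z_k$ fibration over $S$. Put $T=\bigoplus_{g\in\cC}\cO(g)$. Then $\End T=\Pi$. We show that both conditions in the theorem are equivalent to $T$ being a tilting bundle.

\medskip\noindent{\it Tilting bundles and cascades.} Expanding in $u$ and $w$, and using \eqref{classgroup}, gives
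\begin{equation}\label{ext}
\Ext^i_\cX(T,T)=\bigoplus_{n\bmod k}\ \bigoplus_{\alpha,\beta\ge0}\Ext^i_S(\cL_n,\cL_{n+\alpha-\beta}+\beta\kappa)\,u^\alpha w^\beta .
\end{equation}
The locus $u=w=0$ is a $\Z_k$-gerbe over $S$, whose derived category is a sum of $k$ copies of $D^b(S)$. Both its inclusion in $\cX$ and the projection from $\cX$ onto it are affine, and pullback by an affine map preserves generators. So $T$ generates $D^b(\cX)$ if and only if each $\cL_n$ generates $D^b(S)$.

The terms of \eqref{ext} with $\alpha+\beta\le1$ vanish for $i>0$ exactly when each $\cL_n\preceq\cL_n$ and \eqref{chain} holds. For tilting $\cL_n$, transitivity then makes all other terms vanish. Thus $T$ is tilting if and only if $(\cL_n)$ is a cascade.

\medskip\noindent{\it Tilting bundles and NCCRs.} If $T$ is tilting, then $\Pi$ is an NCCR by \cite[Prop.~3.3]{SVdB2}. Conversely, suppose that $\Pi$ is an NCCR. If $g$ is a difference of two elements of $\cC$, then $R_g$ is Cohen-Macaulay. We claim that $\cO(g)$ has no higher cohomology.

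Let $U\subset\operatorname{Spec}R$ be the complement of the torus orbits of dimension at most one. The triangulation adds no vertices, so the complement of the preimage of $U$ in $\cX$ has codimension at least two. The preimage itself has coarse space $U$. Hence $H^1(\cX,\cO(g))$ injects into $H^1(U,R_g)$. The latter vanishes because $R_g$ is Cohen-Macaulay and the complement of $U$ has codimension three.

A class in $H^2(\cX,\cO(g))$ requires a monomial of degree $g$ with negative exponents for all $x_a$ and non-negative exponents for $u,w$. The contribution of a monomial to the local cohomology $H^3_{\mathfrak m}(R_g)$ is the reduced $H_0$ of the union of those faces of $P$ whose vertices all have non-negative exponents (see \cite[\S2]{Tom}). Here this union is the two apexes. So $H^3_{\mathfrak m}(R_g)\ne0$, a contradiction. There is no cohomology above degree two, since $S$ is a surface.

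Generation follows from the argument of \cite{BKR}. Since $\Pi$ has finite global dimension, every line bundle $L$ sits in a triangle $F\to L\to F'$, with $F$ generated by $T$ and $\RHom(T,F')=0$. Grothendieck duality over $R$ gives $\RHom(F',T)=0$, so $L=F\oplus F'$. Now $L$ is indecomposable and $\Hom(T,L)\ne0$, so $F'=0$. Line bundles generate $D^b(\cX)$, and hence so does $T$.
\end{proof}

For $k=1$, the passage from $S$ to $\cX$ is the construction of \cite{HN}. For $r=3$, the theorem recovers the corresponding case of \cite{Tom}. A tilting set has as many elements as the normalized area of $\Delta$, so every phase has $k\,\mathrm{Area}(\Delta)=\mathrm{Vol}(P)$ gauge groups.

One may also start from the stack and read off the geometry. Suppose that \eqref{chain} holds for an arbitrary class $H$. Let $D$ be an invariant curve, and choose $l$ so large that $\cL_0\preceq F=\cO_D(l\kappa)$. Then $\cL_0\preceq\cL_0+jH\preceq F(jH)$ for all $j\ge0$, which forces $H\cdot D\ge0$. So $H$ is nef, and likewise $k\kappa-H$. Inserting one orbifold slab of each sign makes both classes ample. Thus every closed sequence of slabs, padded in this way if necessary, is a toric phase of a spindle.

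\section{Duality Walls}\label{walls}

We now give the fields and interactions for three elementary slabs. In a layer $(Q,W,p)$, each arrow $Y\notin p$ is a chiral field. Each arrow $Z\in p$ is a Fermi field $\Lambda_Z$ with $J_Z=\partial_ZW$, and its $E$-term receives one monomial from each adjacent slab. Primes refer to the upper layer of a slab.

\subsection{Orbifold Blocks}

The slab $(\cL,\cL)$ is the block of \cite{FLS,FH1}. It contains a chiral $\Phi:i\to i'$ for each node, and a chiral $X_Z:i'\to j$ for each $Z:i\to j$ in $p$. For each $Y\notin p$ it contains a Fermi field with
\begin{equation}\label{block}
E_Y=Y\Phi-\Phi Y'\,,\qquad J_Y=\widehat{\partial_YW}\,.
\end{equation}
The hat replaces the unique arrow $Z\in p$ of a path by $X_Z$, and primes the arrows before it. The block contributes $-\Phi X_Z$ to the $E$-term of $\Lambda_Z$, and $X_Z\Phi$ to that of $\Lambda'_Z$. The sum
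\begin{equation}\label{telescope}
\sum_{Y\notin p}\tr(E_YJ_Y)=\sum_{Z\in p}\tr\big(X_ZJ_Z\Phi-X_Z\Phi J'_Z\big)
\end{equation}
telescopes as shown, so the block's total contribution to $\sum\tr(EJ)$ is zero.

If $(\cL,\cL')$ is a slab, so is $(\cL',\cL+\kappa)$. We call it the slab turned {\it upside down}. Its fields are obtained by vertical reflection, and we reverse the signs of all its contributions to $E$-terms.

\subsection{Seiberg Walls}

Let node $0$ have two incoming arrows $A_i:s_i\to0$ and two outgoing arrows $B_j:0\to t_j$. With $\sigma_1=1$ and $\sigma_2=-1$, the superpotential and its Seiberg dual are
\begin{equation}
W=W_0+\sum_{i,j}\sigma_i\sigma_jA_iB_jF_{ji}\,,\qquad
W'=W_0+\sum_{i,j}\sigma_i\sigma_jM_{ij}\big(F_{ji}-\tilde B_j\tilde A_i\big)\,.
\end{equation}
Here the $F_{ji}$ are paths avoiding node $0$, and $\tilde B_j:t_j\to0'$, $\tilde A_i:0'\to s_i$.

Each $A_i$ shares a term with each $B_j$, so $p$ contains no $B_j$ or no $A_i$. Assume that it contains no $B_j$, and let $\epsilon_i=1$ if $A_i\in p$ and $\epsilon_i=0$ otherwise. The dual matching $p'$ contains $M_{ij}$ if $\epsilon_i=1$, contains $\tilde A_i$ if $\epsilon_i=0$, and agrees with $p$ elsewhere. Every matching of the dual tiling without incoming arrows at $0'$ is of this form. So the case in which $p$ contains no $A_i$ is handled by the same wall upside down.

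The simple module at node $0$ is supported at the tip of the CY$_3$ cone. Its projective resolution therefore gives an exact sequence on $S$,
\begin{equation}\label{four}
0\to L_0\xrightarrow{\ B\ } L_{t_1}\oplus L_{t_2}\xrightarrow{\ F\ }\bigoplus_i\big(L_{s_i}+(1-\epsilon_i)\kappa\big)\xrightarrow{\ A\ } L_0+\kappa\to0\,.
\end{equation}
The image $L_0'$ of the middle map is a line bundle. Replacing $L_0$ by $L_0'$ gives a generating set $\cL'$, and the left half of \eqref{four} shows that $\cL\preceq\cL'$. Every map from $L_0$ to an element of $\cL\setminus\{L_0\}$ or of $\cL+\kappa$ factors through $B$. Hence $L_0'$ has no higher extensions into these elements. It follows that $\cL'$ is tilting and that
\begin{equation}
\cL\preceq\cL'\preceq\cL+\kappa\,.
\end{equation}
This exchange is the mutation that realizes Seiberg duality \cite{Boc}, so $\cL'$ is the layer $(Q',W',p')$.

The fields of this slab are obtained in three steps.
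\begin{enumerate}
\item Delete node $0$, regard $M_{ij}=A_iB_j$ as arrows, and form the block \eqref{block}. In the lower layer substitute $M_{ij}=A_iB_j$.
\item If $\epsilon_i=1$, introduce a chiral $X_i:s_i'\to0$ and substitute $X_{M_{ij}}=X_iB_j$. The Fermi field $\Lambda_{A_i}$ receives $-\Phi X_i$. If $\epsilon_i=0$, introduce a chiral $\tilde X_i:0'\to s_i$ and set
\begin{equation}
J_{M_{ij}}=\sigma_i\sigma_j\big(\widehat F_{ji}-\tilde B_j\tilde X_i\big)\,.
\end{equation}
The Fermi field $\Lambda'_{\tilde A_i}$ receives $\tilde X_i\Phi$.
\item Add one Fermi field $\Gamma$ between $0$ and $0'$, with
\begin{equation}\label{gamma}
E_\Gamma=B_1\Phi\tilde B_1-B_2\Phi\tilde B_2\,,\qquad J_\Gamma=\Omega_1-\Omega_2\,,
\end{equation}
where $\Omega_i=\tilde A_iX_i$ if $\epsilon_i=1$, and $\Omega_i=\tilde X_iA_i$ if $\epsilon_i=0$.
\end{enumerate}
A bifundamental Fermi field between a gauge group and its dual is familiar from the $3d$ duality interfaces of \cite{DGP}.

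Let us check the trace condition. The terms present in the block of step 1 cancel by \eqref{telescope}. For $\epsilon_i=1$ the additional terms are
\[
-\sigma_i\sum_j\sigma_j\tr\big(X_iB_j\Phi\tilde B_j\tilde A_i\big)\,,
\]
and for $\epsilon_i=0$ they are
\[
-\sigma_i\sum_j\sigma_j\tr\big((A_iB_j\Phi-\Phi M_{ij})\tilde B_j\tilde X_i+\tilde X_i\Phi M_{ij}\tilde B_j\big)\,.
\]
Both equal $-\sigma_i\tr(E_\Gamma\Omega_i)$. Their sum over $i$ cancels $\tr(E_\Gamma J_\Gamma)$.

A mass term in $W'$ consists of one arrow in $p'$ and one outside it, and gives a massive chiral-Fermi pair in the upper layer. We solve the $J$-term of this Fermi field for the chiral and substitute. This preserves the cancellation and leaves the reduced dual tiling, on which the next slab is built.

\subsection{Flips}

Suppose that all incoming arrows $A_i$ at a node $0$, of any valence, belong to $p$. Replacing them by the outgoing arrows $B_j$ gives another matching at the origin. Its layer $\cL'$ has $L_0+\kappa$ in place of $L_0$, and clearly $\cL\preceq\cL'\preceq\cL+\kappa$.

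The fields are those of step 1 above, together with a chiral $\Phi_0:0'\to0$, where we substitute $X_{M_{ij}}=A_i'\Phi_0B_j$. The Fermi field $\Lambda_{A_i}$ receives $-\Phi A_i'\Phi_0$, and $\Lambda'_{B_j}$ receives $\Phi_0B_j\Phi$. The trace condition is again \eqref{telescope}. A flip is a block in which the sign of a single node has been reversed.

\subsection{Stacking the Slabs}

\begin{theorem}\label{fields}
Suppose that each slab of a cascade is a block, a Seiberg wall or a flip, either way up. Then the $J$- and $E$-terms above are binomial and satisfy $\sum\tr(EJ)=0$, and the non-abelian anomalies cancel. The path algebra of the chiral fields, modulo the $J$- and $E$-terms, is the NCCR $\Pi$.
\end{theorem}

\begin{proof}
The first statement has been checked slab by slab, and the last is proved in the appendix. For anomalies we need $n^\chi-n^F=2$ at each node. Following \cite{FH1}, share every layer field equally between the two adjacent slabs. It suffices to show that each slab contributes $1$ at each of its nodes.

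In a block, an arrow and its slab field together contribute $-\frac12$ at the tail and $\frac12$ at the head in the lower layer, and the opposite in the upper layer. These contributions cancel, because each node has equally many incoming and outgoing arrows. The field $\Phi$ supplies the remaining $1$.

The same values hold for walls and flips away from $0$ and $0'$. The only new count is at $s_i$ and $s_i'$ in a wall, where the fields associated with $A_i$ must give $-\frac12$ and $\frac12$. For $\epsilon_i=0$ they give $\frac12-2+1$ and $1-\frac12$. For $\epsilon_i=1$ they give $-\frac12$ and $-1+1+\frac12$.

At node $0$ of a wall, the $B_j$ give $1$, each $A_i$ gives $\frac12$ (counting $X_i$ if present), and $\Gamma$ gives $-1$. The count at $0'$ is the same. At $0$ and $0'$ in a flip, the layer fields cancel and $\Phi_0$ gives $1$.
\end{proof}

\section{Existence of Cascades}\label{existence}

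\subsection{A Flatness Bound}

Choose $\rho_a>0$ with $\sum\rho_a=1$ and $\sum\rho_av_a=0$. The function $f(d)=\sum\rho_ad_a$ descends to $\Pic S$, and $f(\kappa)=1$. Write $e_a=v_{a+1}-v_a$ and $(\delta d)_a=d_{a+1}-d_a$, and let $\|\cdot\|$ be the maximum norm on $\R^r$. Define
\begin{equation}
\ell=\min\big(k_+-f(h),\ k_-+f(h)\big)\,,\qquad
\mu=\min_{m\in\R^2}\big\|\delta h-(\langle m,e_a\rangle)_a\big\|\,.
\end{equation}
The number $\ell$ is the distance to the nearer apex from the point $(0,0,f(h))$, which lies in the convex hull of the equator. So $\ell>0$. The number $\mu$ vanishes exactly when the equator is planar.

Fix any Euclidean norm $|\cdot|$ on $\R^2$ and put
\begin{equation}
V=\big\{(\langle m,e_a\rangle+s|e_a|)_a:\ m\in\R^2,\ s\in\R\big\}\subset\R^r .
\end{equation}
The points $e_a/|e_a|$ are distinct and cyclically ordered on a circle. Hence any three coordinates determine an element of $V$. Moreover, for each four-element set $I\subset\Z/r$ there is a relation $\sum_{a\in I}\lambda_a\omega_a=0$ on $V$ with non-zero coefficients of alternating sign. It follows that there is a finite constant
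\begin{equation}\label{Cdef}
C=\max\big\{\|\omega\|:\ \omega\in V,\ \ \varsigma_a\omega_a\ge-1\text{ on some }I,\text{ for alternating signs }\varsigma_a\big\}\,.
\end{equation}
For $r=3$ we set $C=0$.

\begin{theorem}\label{exist}
A spindle has a toric phase if
\begin{equation}\label{bound}
\ell\ \ge\ \tfrac32\binom r4(C+1)\,\mu\,.
\end{equation}
\end{theorem}

Condition \eqref{bound} is unchanged by dilating $\Delta$, rescaling the vertical direction or shearing. Its ingredients can be chosen to vary continuously with the vertices. So it covers every lattice polytope whose real affine shape is close enough to a given bipyramid over a planar polygon, whatever its size and even if $k=1$.

The proof uses a version of the sliding windows of Borisov and Hua \cite{BH}, which we describe by a plane arrangement, as Galashin does for plabic graphs \cite{Gal}. That translations can be realized by Seiberg dualities is also known from \cite{GI}. The difficulty here is that the number of dualities grows with the size of $P$, while only $k$ slabs are available. We will perform many dualities in each slab.

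\subsection{A Moving Arrangement}

Let $r\ge4$, and fix $\zeta\in\R^r\setminus V$ and a generic $y\in\R^r$. On the four-dimensional space $V\times\R$, with points $\xi=(\omega,t)$, consider the functions
\[
\varphi_a(\xi)=\omega_a+t\zeta_a+y_a\,.
\]
The hyperplanes $\varphi_a\in\Z+\frac12$ form a simple arrangement. For $d\in\Z^r$ define the {\it cell}
\begin{equation}
K(d)=\big\{\xi:\ \|\varphi(\xi)-\delta d\|\le\tfrac12\big\}\,.
\end{equation}
It depends on $d$ only modulo $\kappa=(1,\dots,1)$, and $\sM$ acts on the cells by translations of $V$. Every non-empty cell is a bounded polytope. The time $t$ is non-constant on each of its edges, since three coordinates determine $\omega$. So the cell has a unique earliest vertex, its {\it birth}, and a unique latest vertex, its {\it death}. We call these vertices {\it events}.

Let $I$ label the four hyperplanes through an event. The combination $\sum_I\lambda_a(\varphi_a-y_a)$ is a non-zero multiple of $t$. So among the sixteen regions around the event exactly one ends there and exactly one begins there, namely the two with alternating signs. The edges in $I$ cut $\Z/r$ into four consecutive arcs, with indicator vectors $\chi_1,\dots,\chi_4$. With a suitable labeling, if $K(d)$ dies then the cell that is born is $K(d')$, with
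\begin{equation}\label{partner}
d'=d+\chi_1+\chi_3\,.
\end{equation}
The cells of the four {\it neighbors} $d+\chi_1$, $d+\chi_3$, $d-\chi_2$, $d-\chi_4$ contain the event, but neither begin nor end there.

On any cell $|\sum_a\varphi_a|\le r/2$, which bounds the parameter $s$ of $V$ in terms of $t$. Hence a bounded time interval meets only finitely many $\sM$-orbits of cells and events.

Define a partial order by
\begin{equation}
(\omega,t)\le(\omega',t')\quad\Longleftrightarrow\quad\|\omega'-\omega\|\le C\|\zeta\|\,(t'-t)\,.
\end{equation}
Suppose that $\varsigma_a(\varphi_a(\xi')-\varphi_a(\xi))\ge0$ on some $I$, with alternating signs. Then $\varsigma_a(\omega'_a-\omega_a)\ge-\|\zeta\|\,|t'-t|$ on $I$, so $\xi$ and $\xi'$ are comparable by \eqref{Cdef}. Say that a vector $d$ {\it oscillates} if $\delta d$ has four non-zero entries of alternating sign. A vector that contributes to $H^1$ oscillates. The order has three properties.
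\begin{itemize}
\item[(a)] {\it Every point of a cell lies between its birth and its death.} Apply the observation above to the four hyperplanes through either vertex.
\item[(b)] {\it If $d'-d$ oscillates and both cells are non-empty, the death of one is $\le$ the birth of the other.} By the observation, every point of $K(d)$ is comparable with every point of $K(d')$. Distinct points at equal times are not comparable, so the two lifetimes overlap at most at an endpoint. The claim follows.
\item[(c)] {\it With $\nu=\binom r4$, a chain of $\nu+1$ distinct events lasts at least $1/((C+1)\|\zeta\|)$.} Otherwise each $\varphi_a$ varies by less than $1$ along the chain. Then at most one hyperplane from each family is involved, and these have at most $\nu$ vertices.
\end{itemize}

\subsection{Layers from Sets of Events}

A {\it past} is an $\sM$-invariant, downward closed set $\cD$ of events that contains all sufficiently early events and no sufficiently late ones. For $\gamma\in\R$ define the finite set
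\begin{equation}
\cL(\cD,\gamma)=\big\{d:\ \text{birth}(d)\in\cD,\ \ \text{death}(d)\notin\cD,\ \ \gamma\le f(d)<\gamma+1\big\}/\sM\,.
\end{equation}
We claim that it is a layer.

Let $d,d'$ represent two of its elements. By (b), $d'-d$ does not oscillate, so $d'-d+b\kappa$ does not contribute to $H^1$. For $b\ge0$ we have $f(d'-d+b\kappa)>-1$, so not all its entries are negative and it does not contribute to $H^2$. It remains to prove generation.

Suppose that two pasts differ by the orbit of one event, at which $d$ is exchanged for $d'$ as in \eqref{partner}. Choose $d$ with $\gamma\le f(d)<\gamma+1$. By (a), the four neighbors are born and not dead in both pasts. Monomials supported on non-adjacent arcs have no common zero on $S$, so there are exact Koszul sequences of line bundles
\begin{equation}\label{koszul}
\begin{gathered}
0\to d\to(d+\chi_1)\oplus(d+\chi_3)\to d'\to0\,,\\
0\to d'-\kappa\to(d-\chi_2)\oplus(d-\chi_4)\to d\to0\,.
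\end{gathered}
\end{equation}
If $f(d')<\gamma+1$, all terms of the first have $f\in[\gamma,\gamma+1)$. Otherwise all terms of the second do. So the two sets generate the same category. Any two pasts are joined by finitely many such steps, and the category is independent of $\cD$.

For the past $\{t<t_0\}$, with $t_0$ not the time of an event, the set is the {\it window} $\mathcal F(y+t_0\zeta,\gamma)$, where
\begin{equation}
\mathcal F(z,\gamma)=\big\{d:\ \operatorname{dist}(\delta d-z,V)<\tfrac12,\ \ \gamma\le f(d)<\gamma+1\big\}/\sM\,.
\end{equation}
Windows are locally constant for generic $z$. After a small perturbation, any two generic values of $z$ lie on a line $y+t\zeta$ of the above kind. So all generic windows with given $\gamma$ generate the same category. Taking $z$ near $\delta d$, we see that it contains every $d$ with $f(d)\in[\gamma,\gamma+1)$.

Finally, the Koszul complex of $x_1,\dots,x_r$ is exact on $S$. Its twists have end terms $d$ and $d+\kappa$, and all other terms have intermediate values of $f$. By induction, in steps of at least $\min\rho_a$, the category contains all line bundles. This proves the claim. For $r=3$ we have $V=\R^3$ and no vector oscillates, so the last step alone shows that windows are layers.

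\subsection{Scheduling the Dualities}

\begin{proof}[Proof of Theorem \ref{exist}]
Put $\theta=f(H)/k$, so that $\min(\theta,1-\theta)=\ell/k$. If $\mu=0$, then $\delta h\in V$ and we take $\cL_n=\mathcal F(y,\theta n)$. No differences oscillate. The differences that occur in \eqref{chain} have $f>\theta-1$ or $f>-\theta$, so they do not contribute to $H^2$. Hence this is a cascade.

Now let $\mu>0$. Choose $m_0$ attaining the minimum $\mu$ and take
\[
\zeta=\tfrac1k\big(\delta h-(\langle m_0,e_a\rangle)_a\big)\,,\qquad\|\zeta\|=\mu/k\,.
\]
The translation $(\omega,t)\mapsto(\omega+(\langle m_0,e_a\rangle)_a,\,t+k)$ preserves the order and sends $K(d)$ to $K(d+H)$. Let $q=\lceil k/\ell\rceil\le\frac{3k}{2\ell}$. By \eqref{bound} and (c), every chain with $\nu$ steps lasts at least $\nu q$.

\medskip\noindent{\it Admissible slabs.} Consider an event \eqref{partner}, and put $\rho=f(\chi_1+\chi_3)\in(0,1)$. For $n\in\Z$, normalize $d$ so that $\eta_n=f(d)-\theta n\in[0,1)$. Call $n$ {\it admissible} if $d'$ is then correctly normalized for $n+1$, that is, if
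\[
0\le\eta_n+\rho-\theta<1\,.
\]
If $\theta>\rho$, failure means $\eta_n<\theta-\rho$, and then $\eta_{n+1}=\eta_n+1-\theta$. So $j$ consecutive failures imply $j(1-\theta)<1$. If $\theta<\rho$, failure implies $\eta_n>\theta$, and then $\eta_{n+1}=\eta_n-\theta$. So $j$ consecutive failures imply $j\theta<1$. If $\theta=\rho$ there is no failure. In all cases, any $q$ consecutive integers include an admissible one.

\medskip\noindent{\it The schedule.} For an event $\xi$ define
\[
\tau(\xi)=\sup\big\{t(\xi_0)+jq:\ \xi_0<\xi_1<\dots<\xi_j=\xi\text{ is a chain of events}\big\}\,.
\]
Splitting a chain into pieces of $\nu$ steps gives $t(\xi)\le\tau(\xi)\le t(\xi)+\nu q$. Also, $\xi<\xi'$ implies $\tau(\xi')\ge\tau(\xi)+q$. Let $n(\xi)$ be the first admissible integer in $[\tau(\xi),\tau(\xi)+q)$. Then
\begin{equation}\label{strict}
\xi<\xi'\quad\Longrightarrow\quad n(\xi)<n(\xi')\,.
\end{equation}
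The function $n(\xi)$ is $\sM$-invariant, and it increases by $k$ under the translation above. Hence $\cD_n=\{\xi:n(\xi)<n\}$ is a past, and the layers
\[
\cL_n=\cL(\cD_n,\theta n)
\]
satisfy $\cL_{n+k}=\cL_n+H$.

\medskip\noindent{\it The slab condition.} Let $d$ and $d'$ represent elements of $\cL_n$ and $\cL_{n+1}$. We must show that $d'-d$ and $d+\kappa-d'$ contribute no higher cohomology. Both have $f>-1$, which excludes $H^2$.

Suppose that $d'-d$ oscillates, and apply (b). The death of $d'$ cannot be $\le$ the birth of $d$, since the latter lies in $\cD_n$ and the former does not. So $\text{death}(d)\le\text{birth}(d')$, and
\[
n\le n(\text{death}(d))\le n(\text{birth}(d'))\le n\,.
\]
By \eqref{strict} these two events coincide. Admissibility then gives
\[
d'-d=\chi_1+\chi_3\,,\qquad d+\kappa-d'=\chi_2+\chi_4\,.
\]
Neither vector has a negative entry, which excludes $H^1$. Thus $(\cL_n)$ is a cascade, and Theorem \ref{class} applies.
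\end{proof}

When the axis is long there is room to perform the dualities one at a time.

\begin{corollary}\label{long}
Fix $\Delta$ and arbitrary heights $h\in\Z^r$. For all sufficiently large $k_+$ and $k_-$ there is a cascade made of blocks, Seiberg walls and flips, so that Theorem \ref{fields} gives the full gauge theory.
\end{corollary}

\begin{proof}
Move from $\mathcal F(y,0)$ to $\mathcal F(y+\delta h,0)$ with $\zeta=\delta h$, one orbit of events at a time. If $\delta h\in V$ there is nothing to do. Consider a step $\cL\to\cL'$ given by the first sequence in \eqref{koszul}, which replaces $L_0=d$ by $L_0'=d'$.

For $L\in\cL\setminus\{L_0\}$ and $b\ge0$ we have $\Ext^1(L_0',L+b\kappa)=0$, since $\cL'$ is a layer. The same holds for $L=L_0$ and $b\ge1$. Indeed, by (b) the only oscillating representative is $b\kappa-\chi_1-\chi_3$, and it has no negative entry. So every non-trivial path out of node $0$ factors through one of the two Koszul maps. These are therefore its outgoing arrows, and neither is in $p$. The step is a Seiberg wall. A step given by the second sequence becomes an upside-down wall after shifting $\cL'$ by $\kappa$.

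Next raise $\gamma$ from $0$ to the fractional part of $f(h)$. A class of minimal $f$ has no incoming arrows of degree zero, so this is a finite sequence of flips. We arrive at $\mathcal F(y,0)+\sum h_aD_a+j\kappa$ for some integer $j$, after a number of slabs that does not depend on $k_\pm$. Complete the stack with $k_--j$ upside-down blocks and the required number of upright ones.
\end{proof}

\section{Examples}\label{examples}

\subsection{Del Pezzo Polygons}

\begin{theorem}\label{dP}
If $S$ is $\mathbb P^2$, $F_0$, $dP_1$, $dP_2$ or $dP_3$, every spindle over $\Delta$ has a toric phase.
\end{theorem}

\begin{proof}
Let $\cL$ be the set of classes $\sum_a\lceil\langle m,v_a\rangle\rceil D_a$ with $m\in\mathbb Q^2$. This is Bondal's collection, which generates $D^b(S)$ \cite{HHL}. On these surfaces $v_{a-1}+v_{a+1}=b_av_a$ with $b_a\in\{-1,0,1\}$, and $d\cdot D_a=d_{a-1}+d_{a+1}-b_ad_a$. Subadditivity of the ceiling shows that all classes in $\cL$ are nef.

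We now argue as in \cite{BDM}. For $L,L'\in\cL$ and $N$ nef, $L'+N-L$ is the round-down of a nef $\mathbb Q$-divisor, so it has no higher cohomology \cite[Thm.~9.3.5]{CLS}. Thus $\cL$ is tilting, and $\cL\preceq\cL+N$ for every nef $N$.

Intersection with the $D_a$ identifies $\Pic S$ with $\{c\in\Z^r:\sum c_av_a=0\}$. The classes $N$ such that $N$ and $\kappa-N$ are nef are the lattice points of the polytope
\[
\Big\{c:\ \sum c_av_a=0,\quad 0\le c_a\le\kappa\cdot D_a\Big\}\,,
\]
and $H$ lies in its $k$-th dilate. The $v_a$ can be taken among $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$, so the constraints are totally unimodular. By the decomposition theorem of Baum and Trotter \cite{BT}, $H$ is a sum $N_1+\dots+N_k$ of lattice points of the polytope. Then $\cL_n=\cL+N_1+\dots+N_n$, extended periodically, is a cascade.
\end{proof}

For instance, take the $dP_3$ hexagon with $h=(j,0,j,0,j,0)$, where $j>0$, $k_+>2j$ and $k_->j$. Let $N$ be the class with intersection numbers $(0,1,0,1,0,1)$. Then $H=(k_--j)\kappa+3jN$. A cascade consists of $3j$ steps by $N$, together with $k_--j$ steps by $\kappa$ and $k_+-2j$ steps by $0$, in any order. The theory has $6k$ gauge groups. No plane contains six of the eight vertices of $P$, so this geometry is not an orbifold reduction in any frame.

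\subsection{A Spindle Without Toric Phases}\label{nogo}

The following example modifies the one of \v Spenko and Van den Bergh \cite[\S10.1]{SVdB1}, whose toric diagram is not a spindle. Take
\[
v_1=(-3,-1),\quad v_2=(1,0),\quad v_3=(0,1),\quad v_4=(-3,3),\qquad h=(1,0,0,1),
\]
with $k_+=1$ and $k_-=0$. The toric diagram is
\[
\max(0,-x/3,-y)\ \le\ z\ \le\ 1-\max(0,\,x+y,\,x-3y)\,,
\]
which is a spindle, and $\Delta$ has normalized area $17$. In a suitable basis of $\Pic S=\Z^2$,
\[
D_1=(0,1),\quad D_2=(3,0),\quad D_3=(-3,4),\quad D_4=(1,-1),
\]
so that $H=(1,0)$ and $\kappa-H=(0,4)$.

A toric phase would give a set of $17$ classes. By \eqref{ext}, their differences would have no higher cohomology, even after adding non-negative multiples of $(1,0)$ and $(0,4)$. For $i,j\ge0$, the classes $(3+3i,-5-j)$ and $(-4,1+j)$ have non-zero $H^1$, and the classes $(-1-i,-4+i-j)$ have non-zero $H^2$. So a difference $(c_1,c_2)$ cannot satisfy $c_2\le-5$, $c_1\le-4$ or $c_1+c_2\le-5$.

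The set therefore lies on five consecutive antidiagonals of a $4\times5$ box. The antidiagonals have $1,2,3,4,4,3,2,1$ points, so five consecutive ones have at most $16$. Hence there is no toric phase. By Corollary \ref{long}, the same equator does admit toric phases once the axis is lengthened.

\section{Conclusions}\label{concl}

Cascade reduction replaces the sign vector of orbifold reduction by a closed sequence of brane tilings with perfect matchings. Its monodromy bends the equator of the toric diagram. For spindles the method is complete, since every toric phase arises from it. It yields consistent theories on an open set of shapes around each planar bipyramid, and for all spindles over the smooth del Pezzo polygons.

Several questions remain. We do not expect the constant in \eqref{bound} to be optimal, although \S\ref{nogo} shows that the hypothesis cannot be dropped. For a general cascade the theory is specified by the algebra \eqref{ext}, and we have given closed-form $J$- and $E$-terms only for elementary slabs. Diagrams whose axis lies on the boundary are not spindles and have not been treated. Finally, it would be interesting to determine which cascades with the same monodromy are related by triality.

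\appendix

\section{The Chiral Algebra of a Stack}

We prove the last statement of Theorem \ref{fields}.

\paragraph{General slabs.} Consider the bimodules
\[
\cU_n=\Hom(\cL_n,\cL_{n+1})\,u\,,\qquad\cV_n=\Hom(\cL_{n+1},\cL_n+\kappa)\,w\,.
\]
If $\cL'$ is tilting, composition identifies $\RHom(F,\cL')\otimes^{L}_{\End\cL'}\RHom(\cL',F')$ with $\RHom(F,F')$. When $F\preceq\cL'\preceq F'$, the same holds for ordinary $\Hom$ and tensor product. In particular,
\begin{equation}\label{commute}
\cU_n\otimes\cV_n\ \cong\ \Theta_n\ \cong\ \cV_{n-1}\otimes\cU_{n-1}\,.
\end{equation}
Likewise, the $u^\alpha w^\beta$ component of $\Pi$ in \eqref{ext} is a product of $\alpha$ factors $\cU$ followed by $\beta$ factors $\cV$. The identifications \eqref{commute} bring any word into this order. So $\Pi$ is the tensor algebra of the $\cU_n$ and $\cV_n$ over the $\cA_n$, modulo \eqref{commute}.

The algebra $\cA_n$ is presented by the chirals and $J$-terms of the layer. The bimodule $\Theta_n$ is generated by the arrows $Z\in p_n$, so \eqref{commute} amounts to one relation for each $Z$. This relation is the $E$-term of $\Lambda_Z$.

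It remains to show that, in an upright slab, the upward chirals and the $E$-terms present $\cU$, while the downward chirals and the $J$-terms present $\cV$. Turning a slab upside down exchanges $\cU$ and $\cV$. For a block the claim is immediate, since $\cU=\cA$ and $\cV=\Theta$.

In the other cases we send each field to the corresponding monomial map, with $\Phi$ and $\Phi_0$ going to identities. All the stated relations hold. Let $\widetilde\cU$ and $\widetilde\cV$ be the presented bimodules. Let $1_i$ be the idempotent of node $i$, and $e$ the sum of those with $i\ne0,0'$.

\paragraph{Walls.} In $\widetilde\cU$, move $\Phi$ to the right using the $E$-terms \eqref{block} and the relations $\tilde B_j\tilde A_i=F'_{ji}$ of $\cA'$ for $\epsilon_i=1$. The part ending at $i\ne0'$ is then a quotient of $\cA1_i=\Hom(\cL,L_i)$. The part ending at $0'$ is spanned by the $\cA\Phi\tilde B_j$, subject to $E_\Gamma=0$. It is thus a quotient of the cokernel of $\cA1_0\to\cA1_{t_1}\oplus\cA1_{t_2}$, which is $\Hom(\cL,L_0')$ by \eqref{four}. In both cases the quotient map followed by $\widetilde\cU\to\cU$ is the identity. Hence $\widetilde\cU=\cU$.

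For $\cV$, note that $e\cV=e\Theta$ and $e\cA e=e\cA'e$. Define $\psi:e\Theta\to e\widetilde\cV$ by applying the hat to paths of degree one, with $X_{A_i}=X_i$. We check that it kills the relations of degree one.
\begin{itemize}
\item For an arrow $Y\notin p$ not attached to node $0$, we have $\psi(\partial_YW)=J_Y$.
\item For $\epsilon_i=0$, the relation $\partial_{A_i}W$ starts at node $0$, so it is preceded by some $A_l$ with $\epsilon_l=0$. Up to sign, the product maps to $\sum_j\sigma_jM_{lj}\widehat F_{ji}=\sum_j\sigma_jM_{lj}\tilde B_j\tilde X_i$. This vanishes by the relation $\partial_{\tilde A_l}W'$ of $\cA'$.
\item The relation $\partial_{B_j}W$ maps to $\sigma_j\tilde B_jJ_\Gamma$.
\end{itemize}
The map $\psi$ is onto, since $J_{M_{ij}}$ eliminates $\tilde B_j\tilde X_i$. It is also a section of $e\widetilde\cV\to e\cV$. So $e\widetilde\cV=e\cV$.

Every element starting at $0'$ begins with $\tilde A_i$ or $\tilde X_i$. This part of $\widetilde\cV$ is therefore a quotient of
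\[
\bigoplus_i\Hom\big(L_{s_i}+(1-\epsilon_i)\kappa,\ \cL+\kappa\big)\,,
\]
in which $J_\Gamma$ kills the image of $\Hom(L_0+\kappa,\cL+\kappa)$. By the right half of \eqref{four}, the cokernel is $\Hom(L_0',\cL+\kappa)$. Hence $\widetilde\cV=\cV$.

\paragraph{Flips.} Node $0'$ is a sink of $\cA'$. Moving $\Phi$ to the right gives $\cA1_i$ for $i\ne0'$. At $0'$ it gives $\bigoplus_i\cA\Phi A_i'$ modulo the relations $\partial_{B_j}W$, and this is $\Theta1_0=\Hom(\cL,L_0+\kappa)$. So $\widetilde\cU=\cU$.

Define $\psi$ as before, with $X_{A_i}=A_i'\Phi_0$. It sends $\partial_YW$ to $J_Y$ and $\partial_{B_j}W$ to $(\partial_{B_j}W)'\,\Phi_0=0$, and it is onto. So $e\widetilde\cV=e\cV$. The part starting at $0'$ is spanned by $\Phi_0\cA$, which maps isomorphically to $1_0\cA=\Hom(L_0+\kappa,\cL+\kappa)$. This completes the proof.

\begin{thebibliography}{99}
\small
\bibitem{FGLSY} S. Franco, D. Ghim, S. Lee, R.-K. Seong and D. Yokoyama, {\it 2d (0,2) quiver gauge theories and D-branes}, arXiv:1506.03818.
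\bibitem{BBM} S. Franco, S. Lee and R.-K. Seong, {\it Brane brick models, toric Calabi-Yau 4-folds and 2d (0,2) quivers}, arXiv:1510.01744.
\bibitem{SVdB1} \v S. \v Spenko and M. Van den Bergh, {\it Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017) 3.
\bibitem{ES} R. Eager and I. Saberi, {\it Holomorphic field theories and Calabi-Yau algebras}, arXiv:1805.02084.
\bibitem{FLS} S. Franco, S. Lee and R.-K. Seong, {\it Orbifold reduction and 2d (0,2) gauge theories}, arXiv:1609.07144.
\bibitem{FH1} S. Franco and A. Hasan, {\it 3d printing of 2d $\mathcal N=(0,2)$ gauge theories}, arXiv:1801.00799.
\bibitem{FH2} S. Franco and A. Hasan, {\it Calabi-Yau products: graded quivers for general toric Calabi-Yaus}, arXiv:2004.13765.
\bibitem{KS} J. Kwon and R.-K. Seong, {\it Abelian orbifolds for brane brick models}, arXiv:2606.28110.
\bibitem{GKS} D. Ghim, J. Kwon and R.-K. Seong, {\it Quiver-invariant triality between brane brick models}, arXiv:2611.25017.
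\bibitem{Tom} R. Tomonaga, {\it Non-commutative crepant resolutions of toric singularities with divisor class group of rank one}, arXiv:2510.26252.
\bibitem{HN} N. Hanihara and Y. Nakajima, {\it Non-commutative crepant resolutions via higher rank vector bundles}, arXiv:2611.35649.
\bibitem{VdB} M. Van den Bergh, {\it Non-commutative crepant resolutions}, in The Legacy of Niels Henrik Abel, Springer (2004) 749.
\bibitem{Boc} R. Bocklandt, {\it Generating toric noncommutative crepant resolutions}, arXiv:1104.1597.
\bibitem{CGS} C. Closset, J. Guo and E. Sharpe, {\it B-branes and supersymmetric quivers in 2d}, arXiv:1711.10195.
\bibitem{San} F. Santos, {\it A counterexample to the Hirsch conjecture}, Ann. Math. 176 (2012) 383.
\bibitem{BH} L. Borisov and Z. Hua, {\it On the conjecture of King for smooth toric Deligne-Mumford stacks}, Adv. Math. 221 (2009) 277.
\bibitem{IU} A. Ishii and K. Ueda, {\it Dimer models and exceptional collections}, arXiv:0911.4529.
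\bibitem{AI} T. Aihara and O. Iyama, {\it Silting mutation in triangulated categories}, J. London Math. Soc. 85 (2012) 633.
\bibitem{SVdB2} \v S. \v Spenko and M. Van den Bergh, {\it Non-commutative crepant resolutions for some toric singularities II}, arXiv:1707.08245.
\bibitem{BKR} T. Bridgeland, A. King and M. Reid, {\it The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001) 535.
\bibitem{DGP} T. Dimofte, D. Gaiotto and N. M. Paquette, {\it Dual boundary conditions in 3d SCFT's}, arXiv:1712.07654.
\bibitem{Gal} P. Galashin, {\it Plabic graphs and zonotopal tilings}, arXiv:1611.00492.
\bibitem{GI} T. George and G. Inchiostro, {\it The cluster modular group of the dimer model}, arXiv:1909.12896.
\bibitem{HHL} A. Hanlon, J. Hicks and O. Lazarev, {\it Resolutions of toric subvarieties by line bundles and applications}, arXiv:2303.03763.
\bibitem{BDM} M. Ballard, A. Duncan and P. McFaddin, {\it The toric Frobenius morphism and a conjecture of Orlov}, Eur. J. Math. 5 (2019) 640.
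\bibitem{CLS} D. Cox, J. Little and H. Schenck, {\it Toric Varieties}, American Mathematical Society (2011).
\bibitem{BT} S. Baum and L. E. Trotter, {\it Integer rounding and polyhedral decomposition for totally unimodular systems}, in Optimization and Operations Research, Springer (1978) 15.
\end{thebibliography}

\end{document}
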